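\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\halmos}{\quad\hfill\mbox{$\Box$}\medskip}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Transition densities for degenerate diffusions with coefficients measurable in time: a necessary and sufficient H\"ormander condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider degenerate stochastic differential equations whose coefficients are locally smooth in space and only measurable in time. We introduce an integrated H\"ormander condition, built from Lie brackets of the diffusion fields taken at different times and transported by the drift. We prove that it holds at a point if and only if there are $C^\infty$ transition densities near this point with polynomial bounds in small time. It contains both the weak H\"ormander condition for smooth coefficients and Krylov's strong condition for measurable ones. The polynomial rate in the condition is optimal: with any rate that decays faster than all powers, the law may have a singular part. We also prove regularity in the starting point. As an application, stochastic Hodgkin--Huxley systems with a measurable signal have jointly smooth transition densities on their whole state space.
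\end{abstract}

\section{Introduction}

This paper is concerned with the law of a degenerate diffusion whose coefficients are smooth in space near a given point and depend on time in an arbitrary measurable way. We determine exactly when such a diffusion has, near this point, transition densities with a polynomial bound in small time, and we show that these densities are then of class $C^\infty$.

Our starting point is the work of H\"opfner, L\"ocherbach and Thieullen \cite{HLT}. They are motivated by a Hodgkin--Huxley neuron whose input is a diffusion carrying a deterministic signal. This model has five equations and one Brownian motion, and the noise spreads only through the drift. Their main theorem concerns equations with one time independent diffusion field and a drift which is $C^\infty$ in time and space. It gives a continuous density near every point where the weak H\"ormander condition holds. They also show that this density is lower semicontinuous in the starting point. These facts are the basis of the ergodic theory in \cite{HLT2} and \cite{Hol}. Signals such as steps or pulse trains are not covered.

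When the coefficients are smooth in time, smoothness of the density in the forward variable follows from H\"ormander's theorem \cite{Ho}, and polynomial bounds go back to Kusuoka and Stroock \cite{KS}. The difficulty is to dispense with regularity in time, since each bracket with the drift involves a time derivative. Cattiaux and Mesnager \cite{CaM} treat coefficients which are H\"older continuous in time. For measurable coefficients, the most general result we know of is due to Krylov \cite{Kr}, after earlier work of Chaleyat-Maurel and Michel \cite{ChM}. It requires the \emph{strong} H\"ormander condition, in which the drift plays no part. Krylov notes that his estimates do not reach the drift, and he asks for a probabilistic proof. Under a weak condition, rough time dependence has been studied for equations of Kolmogorov type, see for instance \cite{BP}, \cite{LPP} and \cite{AIN}. These papers rely on a linear drift, and the last two need no smoothness in space.

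The condition proposed here, called (IH), involves no time derivative. We transport the diffusion fields to the final time $t$ by the flow of the drift, form Lie brackets of fields belonging to \emph{different} times in $[t-\delta,t]$, and integrate their squares over all these times. We ask that the resulting quadratic form be bounded below by a power of $\delta$. For a linear equation this form is the controllability Gramian. Theorem \ref{main} states that (IH) is sufficient for smooth densities with polynomial bounds on all derivatives. It also states that (IH) is necessary, even for a much weaker conclusion. Thus, for coefficients which are smooth in space, every hypothesis that yields a polynomial bound on the density implies (IH). Theorem \ref{start} replaces lower semicontinuity in the starting point by continuity, and by smoothness where the condition holds at the starting point as well. Corollary \ref{pde} gives a probabilistic proof of the spatial smoothness in Krylov's theorem and extends it to all operators satisfying (IH).

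One might hope that mere positivity of the quadratic form gives a density. Theorem \ref{rate} shows that this is false and locates the threshold. A lower bound $\omega(\delta)$ guarantees absolute continuity if and only if $\omega$ does not decay faster than every power. Particular infinitely degenerate equations do have smooth densities (see \cite{KS}, \cite{BM}). We do not characterize those, and we do not seek the best exponents in our bounds.

Several of our tools are borrowed. Transport by the drift is classical in control theory \cite{AS}, the stochastic Taylor expansion is used as in \cite{KS}, and the localization by Fourier transform is that of \cite{DeM} and \cite{HLT}. In place of Norris' lemma we compare a Wiener functional with its successive Malliavin derivatives; related ideas appear in \cite{BC} and, for polynomials, in \cite{Ka}. This only controls brackets whose times are in increasing order, and a pigeonhole argument recovers the others. Necessity is proved by a dimension count, which produces a polynomial that nearly vanishes on the diffusion.

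Section \ref{models} describes the models. Section \ref{general} contains the condition (IH) and the general theorems. Section \ref{internal} treats systems with internal variables and random input, and Section \ref{HH} the Hodgkin--Huxley model. The estimate of the Malliavin matrix, on which sufficiency rests, is proved in the Appendix.

\section{The models}\label{models}

\subsection{General assumptions}

Let $E\subset\R^m$ be open, let $W$ be a $d$-dimensional Brownian motion, and let $b,\sigma_1,\dots,\sigma_d:[0,\infty)\times E\to\R^m$ be Borel functions. We consider
\begin{equation}\label{sde}
dX_s=b(s,X_s)\,ds+\sum_{j=1}^d\sigma_j(s,X_s)\,dW^j_s
\end{equation}
under the following standing assumption.

\medskip\noindent{\bf (H1)} On $[0,T]\times K$, for all $T$ and all compact $K\subset E$, the coefficients are bounded and are Lipschitz in space uniformly in time.

\medskip
The solution $X_{s,t}(x)$ starting from $x$ at time $s$ exists up to a lifetime $\zeta$, and we put $P_{s,t}(x,A)=\PP(t<\zeta,\,X_{s,t}(x)\in A)$. In \cite{HLT} the state space is a product of intervals, not all open, and $\zeta=\infty$. That setting is included in ours: extend the coefficients beyond the closed sides by composing them with the projection.

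A Borel function of $(s,x)$ is called \emph{admissible} on a set if it is $C^\infty$ in $x$ and if it and each of its space derivatives are bounded on this set. We write $B_R(y)$ for the open ball. The second assumption concerns a given point $(t,y_0)\in(0,\infty)\times E$.

\medskip\noindent{\bf (H2)} The coefficients are admissible on $[t-r,t]\times B_R(y_0)$ for some $r,R>0$.

\medskip
We write $O(\delta^\infty)$ for a quantity which is $O(\delta^q)$ for every $q$ as $\delta\to0$, and $\partial$ for the Jacobian matrix in space. Constants $C$ may change from line to line. An equation is called \emph{global} if its coefficients are admissible on all of $\R^m$ during the time interval considered. The following facts are standard and need no regularity in time (see \cite{Ku}, \cite{Nu}). A global equation generates a flow of diffeomorphisms. The space derivatives of the flow and the inverse of its Jacobian have all their Malliavin--Sobolev norms bounded, uniformly in the times and the starting point. During a time $\delta$, the solution or its Jacobian moves by a fixed amount with probability $O(\delta^\infty)$.

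\subsection{Internal variables and random input}

The following class was introduced in \cite{HLT}:
\begin{align}
dX_{1,s}&=F(X_{1,s},\dots,X_{m-1,s})\,ds+dX_{m,s},\nonumber\\
dX_{i,s}&=[-a_i(X_{1,s})X_{i,s}+b_i(X_{1,s})]\,ds,\qquad 2\le i\le m-1,\label{iv}\\
dX_{m,s}&=b_m(s,X_{m,s})\,ds+\sigma(s,X_{m,s})\,dW_s.\nonumber
\end{align}
We take $E=\R^{m-1}\times\mathcal U$, where $\mathcal U$ is an open interval, and allow both coefficients of the input $X_m$ to be merely measurable in time.

\medskip\noindent{\bf (H3)} The functions $F$ and $a_i,b_i$, $2\le i\le m-1$, are $C^\infty$. On $[0,T]\times K$, for all $T$ and all compact $K\subset\mathcal U$, the functions $b_m$ and $\sigma$ are admissible and $\inf\sigma>0$.

\section{Smoothness of densities for a degenerate SDE with coefficients measurable in time}\label{general}

\subsection{An integrated H\"ormander condition}

Assume (H2) at $(t,y_0)$. Let $\tilde b=b-\frac12\sum_j(\partial\sigma_j)\sigma_j$ be the Stratonovich drift. Let $\phi_{s,u}(x)$ be the value at time $u$ of the solution of $\dot z=\tilde b(\cdot,z)$ which equals $x$ at time $s$; here $s$ and $u$ may be in either order. For vector fields $Y,Z$ and a diffeomorphism $\psi$ we put
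$$(\ad Y)Z=[Y,Z]=(\partial Z)Y-(\partial Y)Z,\qquad \psi^*Z=(\partial\psi)^{-1}\,Z\circ\psi .$$
Recall that $\psi^*$ commutes with brackets. A time dependent field $Z$ is transported to time $t$ by
$$\hat Z(s)=\phi_{t,s}^*Z(s,\cdot).$$
We abbreviate $\tau=(s,j)$ and $V_\tau=\hat\sigma_j(s)$. For an interval $I$ we write $\int_Id\tau$ for $\sum_j\int_Ids$, and $H_I$ for the corresponding $L^2$ space. For any indexed family of fields we use the notation
$$V_{[\tau_1\dots\tau_k]}=\ad V_{\tau_1}\cdots\ad V_{\tau_{k-1}}V_{\tau_k}.$$
For $I$ close to $t$, $y$ close to $y_0$ and $\eta\in\R^m$, define
\begin{equation}\label{gram}
\cV_L(I,y,\eta)=\sum_{k=1}^L\int_{I^k}\la\eta,V_{[\tau_1\dots\tau_k]}(y)\ra^2\,d\tau_1\cdots d\tau_k,\qquad
\cV_L(I,y)=\min_{|\eta|=1}\cV_L(I,y,\eta).
\end{equation}

\noindent{\bf (IH)} The integrated H\"ormander condition holds at $(t,y_0)$ if (H2) holds and there are an integer $L\ge2$ and $r,R>0$ such that
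$$\cV_L([t-\delta,t],y)\ge\delta^L\qquad\text{for all }0<\delta\le r,\ y\in B_R(y_0).$$

Since $\cV_L$ increases with $L$, a lower bound $c\,\delta^N$ gives the same condition. We denote by {\bf (IH$^+$)} the forward version, with $[t,t+r]$ in (H2) and $[t,t+\delta]$ in the inequality. The symbol $I_\delta$ stands for $[t-\delta,t]$, or for $[t,t+\delta]$ when the forward version is considered.

Two examples show that brackets at a single time do not decide the matter. First, take $d=1$ and $\tilde b=0$, and let $\sigma_1(s,\cdot)$ switch between finitely many bracket generating smooth fields. If each of them is used for a total time at least $\delta^N$ in $[t-\delta,t]$, for all small $\delta$, then (IH) holds. Yet all brackets at equal times vanish. Second, take $dX_1=dW$ and $dX_2=\theta'(s)X_1\,ds$ with $\theta'=\pm1$. Then $\sigma_1$ and $[\sigma_1,b]$ are orthonormal at all times, and $V_{(s,1)}=(1,\theta(t)-\theta(s))$. If the sign changes so quickly that $\theta(t)-\theta(t-\delta)=O(\delta^\infty)$, then (IH) fails.

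We now relate (IH) to the usual conditions. Let $A_0,\dots,A_l$ be fields which are $C^\infty$ in $(s,x)$. They satisfy the \emph{weak H\"ormander condition} at $(t,y_0)$ if the fields obtained from $A_1,\dots,A_l$ by repeated application of $\partial_s+\ad A_0,\ad A_1,\dots,\ad A_l$ span $\R^m$ at this point. For $(\tilde b,\sigma_1)$ this is hypothesis (H4) of \cite{HLT}. Let $\mathcal M$ be the smallest set of fields near $(t,y_0)$ which contains the $\sigma_j$ and is stable under sums, multiplication by admissible functions, and brackets at equal times.

\begin{prop}\label{point}
Assume (H2) at $(t,y_0)$.

(i) Suppose that smooth fields $A_0,\dots,A_l$ satisfy the weak H\"ormander condition at $(t,y_0)$, and that $A_1,\dots,A_l$ and $\tilde b-A_0$ belong to $\mathcal M$. Then (IH) holds. The same is true for the forward version.

(ii) If the coefficients are $C^\infty$ in $(s,x)$, then (IH) is equivalent to the weak H\"ormander condition for $(\tilde b,\sigma_1,\dots,\sigma_d)$ at $(t,y_0)$.
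\end{prop}

Krylov's assumption is the case $A_0=0$, $A_i=\partial/\partial x_i$ of (i). Part (i) also covers all generators $A_0+\sum a_{ij}A_iA_j+\sum h_iA_i$, with sums over $i,j\ge1$, where $a$ and $h$ are admissible and $a$ is symmetric and uniformly positive definite.

\pf{Proof of Proposition \ref{point}.} (i) If (IH) fails, there are $\delta_n\to0$, $y_n\to y_0$ and unit vectors $\eta_n$ with $\cV_n(I_{\delta_n},y_n,\eta_n)\le\delta_n^n$. Call a family $\mathcal F$ of admissible fields \emph{negligible} if, for all $k$ and all $Z_1,\dots,Z_k\in\mathcal F$, the function
$$B(s_1,\dots,s_k)=\la\eta_n,\ad\hat Z_1(s_1)\cdots\ad\hat Z_{k-1}(s_{k-1})\hat Z_k(s_k)(y_n)\ra$$
has norm $O(\delta_n^\infty)$ in $L^1(I_{\delta_n}^k)$. As $B$ is bounded uniformly in $n$, we may equally use the $L^2$ norm. By the Jacobi identity the same then holds for any arrangement of the brackets. The family $\{\sigma_1,\dots,\sigma_d\}$ is negligible. We show that a negligible family containing $Z'$ and $Z''$ stays negligible when we adjoin a field $Z$ of one of three kinds.

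1. $Z=g'Z'+g''Z''$ with $g',g''$ admissible. By the Leibniz rule, a bracket involving $Z$ is a combination, with bounded coefficients, of brackets of members of $\mathcal F$ in some of the variables $s_i$.

2. $Z=[Z',Z'']$. We have to estimate a bracket $B$ of members of $\mathcal F$ in which some disjoint pairs of variables are identified. Now $B$ is multilinear in finitely many Taylor coefficients of the $\hat Z_i(s_i)$ at $y_n$. Let $e_1,\dots,e_M$ be an orthonormal basis of the span of these coefficients in $L^2(I_{\delta_n})$, and let $\rho=(\sum e_\alpha^2)^{1/2}$. Then $\int\rho^2=M$ is bounded in $n$. Expanding $B$ in products of the $e_\alpha$ gives
$$|B(s_1,\dots,s_k)|\le\|B\|_{L^2}\,\rho(s_1)\cdots\rho(s_k)$$
whenever all $s_i$ avoid a fixed null set. After the identification each variable occurs at most twice, so the new $L^1$ norm is at most $C\|B\|_{L^2}$.

3. $Z=\partial_sZ'+[A_0,Z']$, where $Z'$ is smooth in $(s,x)$ and $Z''=[\tilde b-A_0,Z']$. Then $\frac{d}{ds}\hat Z'=\hat Z+\hat Z''$. Fix all entries of a bracket but one, and let $u,v,w$ be the functions of $s$ obtained by putting $Z',Z,Z''$ in this entry. We have $\dot u=v+w$, and $v$ is uniformly Lipschitz. Integrating over $[s,s+h]$ or $[s-h,s]$ gives
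$$\|v\|_{L^1}\le Ch^{-1}(\|u\|_{L^1}+\|w\|_{L^1})+Ch,\qquad 0<h\le\delta_n/2 .$$
Integrate over the other variables, take $h=\delta_n^q$ with $q$ arbitrarily large, and argue by induction on the number of entries equal to $Z$.

Finitely many such operations give a negligible family containing smooth fields $Z_1,\dots,Z_m$ which span $\R^m$ at $(t,y_0)$. But $\sum_i\int_{I_{\delta_n}}|\la\eta_n,\hat Z_i(s)(y_n)\ra|\,ds\ge c\,\delta_n$ for large $n$, a contradiction.

(ii) One implication is contained in (i). Suppose that the weak H\"ormander condition fails. By the Jacobi identity, the linear span of the fields in its definition is a Lie algebra, and some unit vector $\eta$ is orthogonal to all of it at $(t,y_0)$. The $n$-th derivative of $\hat\sigma_j(s)$ at $s=t$ is $(\partial_s+\ad\tilde b)^n\sigma_j(t,\cdot)$. Hence $\la\eta,V_{[\tau_1\dots\tau_k]}(y_0)\ra$ vanishes to infinite order at $s_1=\dots=s_k=t$, and $\cV_L(I_\delta,y_0)=O(\delta^\infty)$ for all $L$. \halmos

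\subsection{Local densities}

\begin{theo}\label{main}
Assume (H1), and (H2) at $(t,y_0)$. The following statements are equivalent.

(a) Condition (IH) holds at $(t,y_0)$.

(b) There is $R>0$ such that, for all $0\le s<t$ and $x\in E$, the measure $P_{s,t}(x,\cdot)$ has a $C^\infty$ density $p_{s,t}(x,\cdot)$ on $B_R(y_0)$. Moreover, for each multi-index $\alpha$ there are constants $C_\alpha,N_\alpha$ with
$$|\partial_y^\alpha p_{s,t}(x,y)|\le C_\alpha(t-s)^{-N_\alpha},\qquad 0\le s<t,\ x\in E,\ y\in B_R(y_0).$$

(c) There are $r,R,N>0$ such that $P_{t-\delta,t}(x,A)\le\frac12$ whenever $0<\delta\le r$, $x\in B_R(y_0)$, and the Borel set $A$ has Lebesgue measure at most $\delta^N$.
\end{theo}

\begin{theo}\label{start}
Assume (H1), and (IH) at $(t,y_0)$. Let $s<t$ and $x_0\in E$.

(i) If $P_{s,t}(x_0,E)=1$, then every $\partial_y^\alpha p_{s,t}(x,y)$ is jointly continuous at the points of $\{x_0\}\times B_R(y_0)$.

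(ii) If (IH$^+$) holds at $(s,x_0)$, then $p_{s,t}$ is $C^\infty$ near $(x_0,y_0)$, and $P_{s,t}f$ is $C^\infty$ near $x_0$ for every bounded Borel function $f$.
\end{theo}

\begin{theo}\label{rate}
Let $\omega:(0,1]\to(0,\infty)$ be nondecreasing.

(i) Suppose that $\omega$ is not $O(\delta^\infty)$. Assume (H1), (H2), and that for some $L$ we have $\cV_L([t-\delta,t],y)\ge\omega(\delta)$ for all small $\delta$ and all $y$ near $y_0$. Then all $P_{s,t}(x,\cdot)$, $s<t$, are absolutely continuous near $y_0$.

(ii) Suppose that $\omega(\delta)=O(\delta^\infty)$. Then there is $g\in C_b^\infty(\R^2)$ such that the system
$$dX_{1,s}=dW^1_s,\qquad dX_{2,s}=g(s,X_{1,s})\,dW^2_s,\qquad X_0=0,$$
satisfies $\cV_1([1-\delta,1],y)\ge\omega(\delta)$ for all small $\delta$ and all $y\in\R^2$, while $\PP(X_{2,1}=0)\ge\frac12$.
\end{theo}

The positive statements rest on the next proposition, which is proved in the Appendix. We write $\lambda_{\min}$ for the smallest eigenvalue.

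\begin{prop}\label{key}
Consider a global equation and an integer $L\ge2$. Call $\delta$ \emph{good} if $\cV_L(I_\delta,y)\ge\delta^L$ for all $y\in\R^m$. Let $\Gamma_\delta(x)$ be the Malliavin matrix, at the right end of $I_\delta$, of the solution started from $x$ at the left end.

(i) If all small $\delta$ are good, then for every $q$ there are $C_q,N_q$ such that $\EE\,\lambda_{\min}(\Gamma_\delta(x))^{-q}\le C_q\delta^{-N_q}$ for all $x$ and all small $\delta$.

(ii) If there are arbitrarily small good numbers, then every $\Gamma_\delta(x)$ is almost surely invertible.
\end{prop}

\pf{Proof of Theorem \ref{main}, (a)$\Rightarrow$(b)$\Rightarrow$(c).} All balls are centered at $y_0$. Choose $R$ so that (H2) and (IH) hold on $B_{8R}$. Multiply $\tilde b$ and the $\sigma_j$ by a function in $C_c^\infty(B_{8R})$ equal to $1$ on $B_{7R}$. Keeping this Stratonovich drift, add $m$ diffusion fields $\psi\,\partial/\partial x_i$ driven by new Brownian motions, where $\psi$ is smooth, $\psi=0$ on $B_{4R}$ and $\psi=1$ outside $B_{5R}$. We obtain a global equation which agrees with (\ref{sde}) on $B_{4R}$. Denote its solution and its kernels by $\bar X$ and $\bar P$. For small $\delta$, the quantity $\cV_L$ has not decreased on $B_{6R}$, and $\cV_1\ge\delta/2$ outside $B_{6R}$. Hence all $\delta\le r$ are good, for some $r\le1$.

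We first compare the two equations. If $|f|\le1$ and $f=0$ outside $B_{2R}$, then, uniformly in $f$,
\begin{equation}\label{loc}
\sup_{z\in E}|P_{t-\delta,t}f(z)-\bar P_{t-\delta,t}f(z)|=O(\delta^\infty).
\end{equation}
Indeed, for $z\in B_{3R}$ the two processes agree until they leave $B_{4R}$. For $z\notin B_{3R}$, either process can reach $B_{2R}$ only by moving a distance $R$ after hitting the sphere of radius $3R$. The coefficients are bounded on $B_{4R}$, so these events have probability $O(\delta^\infty)$.

Take $\Phi\in C_c^\infty(B_{2R})$ with $0\le\Phi\le1$ and $\Phi=1$ on $B_R$, and put $\Phi_\xi(y)=\Phi(y)e^{i\la\xi,y\ra}$. Proposition \ref{key}(i) and Malliavin's integration by parts formula \cite[Proposition 2.1.4]{Nu} give, for every $k$ and some $N_k\ge1$,
\begin{equation}\label{ibp}
\|\bar P_{t-\delta,t}\Phi_\xi\|_\infty\le C_k\delta^{-N_k}|\xi|^{-2k},\qquad
\|\bar P_{t-\delta,t}f\|_{C^{2k}}\le C_k\delta^{-N_k}\|f\|_\infty .
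\end{equation}
By the Markov property and (\ref{loc}), for $\delta\le(t-s)\wedge r$,
$$|P_{s,t}\Phi_\xi(x)|\le C_k\big(\delta^{N_k}+\delta^{-N_k}|\xi|^{-2k}\big).$$
For $|\xi|\ge1$ we choose $\delta=((t-s)\wedge r)|\xi|^{-k/N_k}$. This yields
\begin{equation}\label{decay}
\sup_{x\in E}|P_{s,t}\Phi_\xi(x)|\le C_k(t-s)^{-N_k}(1+|\xi|)^{-k}.
\end{equation}
Therefore $\Phi(y)P_{s,t}(x,dy)$ has the smooth density
\begin{equation}\label{inv}
(2\pi)^{-m}\int e^{-i\la\xi,y\ra}P_{s,t}\Phi_\xi(x)\,d\xi ,
\end{equation}
and (b) follows.

If (b) holds, $x\in B_{R/2}$ and $A$ has measure at most $\delta^{N_0+1}$, with $N_0$ as in (b), then $P_{t-\delta,t}(x,A)\le C_0\delta+O(\delta^\infty)$. This gives (c). The implication (c)$\Rightarrow$(a) is proved in Section \ref{nec}. \halmos

\pf{Proof of Theorem \ref{start}.} (i) Given $\vep>0$, the path from $x_0$ stays in some compact $K\subset E$ during $[s,t]$ with probability at least $1-\vep$. Truncate the coefficients outside a compact neighborhood of $K$, so that they become globally Lipschitz. As $x\to x_0$, the solutions of the truncated equation converge uniformly on $[s,t]$ in probability. They agree with the original solutions as long as they stay in this neighborhood. Hence $P_{s,t}\Phi_\xi(x)\to P_{s,t}\Phi_\xi(x_0)$. By (\ref{decay}), dominated convergence applies to (\ref{inv}) and to its derivatives in $y$.

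(ii) Carry out the preceding construction at $(s,x_0)$, forward in time. Let $|f|\le1$ and $u_\delta=\bar P_{s,s+\delta}P_{s+\delta,t}f$, where $P_{s+\delta,t}f$ is extended by $0$ outside $E$. On a fixed ball around $x_0$ we have $P_{s,t}f-u_\delta=O(\delta^\infty)$, and $\|u_\delta\|_{C^{2k}}\le C_k\delta^{-N_k}$ as in (\ref{ibp}). In particular $P_{s,t}f$ is continuous on this ball. Let $\chi$ be a smooth cutoff function supported in it. The Fourier transform of $\chi P_{s,t}f$ at $\xi'$ is at most $C_k(\delta^{N_k}+\delta^{-N_k}|\xi'|^{-2k})$. Choosing $\delta$ as before, it is $O(|\xi'|^{-k})$ for all $k$, uniformly in $f$. Thus $\chi P_{s,t}f$ is smooth.

Now take $f=\Phi_\xi$. The product of $\chi(x)$ and (\ref{inv}) is a continuous function of $(x,y)$ with compact support. Its Fourier transform at $(\xi',\xi)$ is $O(|\xi'|^{-k})$, and it is $O(|\xi|^{-k})$ by (\ref{decay}). So this function is smooth. \halmos

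\pf{Proof of Theorem \ref{rate}(i).} After increasing $L$, we have $\omega(\delta)\ge\delta^L$ along a sequence tending to $0$. The equation for $\bar X$ then has arbitrarily small good numbers. By Proposition \ref{key}(ii) and the Bouleau--Hirsch criterion \cite[Theorem 2.1.2]{Nu}, all $\bar P_{t-\delta,t}(z,\cdot)$ are absolutely continuous. For a null set $A\subset B_{2R}$, (\ref{loc}) gives $P_{s,t}(x,A)=O(\delta^\infty)$, and we let $\delta\to0$. \halmos

As in \cite{KS}, estimates of this kind also give hypoellipticity. Let $\mathcal L_s$ be the generator of (\ref{sde}), and let $H^n$ denote the Sobolev spaces on $\R^m$.

\begin{cor}\label{pde}
Assume (IH) at $(t,y_0)$. Let $c$ be admissible, let $f\in L^1([t-r,t];H^n)$ for all $n$, and let $u\in C([t-r,t];H^{-n_0})$ for some $n_0$. If $\partial_su=\mathcal L_s^*u+cu+f$ as distributions on $(t-r,t)\times B$, where $B$ is a ball around $y_0$, then $u(t,\cdot)$ is $C^\infty$ near $y_0$.
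\end{cor}

\pf{Proof.} We keep the notation of the proof of Theorem \ref{main}, with $r$ and $R$ small, and truncate $c$ outside $B_{4R}$. The function
$$w(s,x)=\EE\Big[\Phi_\xi(\bar X_{s,t}(x))\exp\int_s^tc(v,\bar X_{s,v}(x))\,dv\Big]$$
is admissible and satisfies $w(s)=\Phi_\xi+\int_s^t(\bar{\mathcal L}_v+c)w(v)\,dv$, as one sees by mollifying the coefficients in time. Take $\chi\in C_c^\infty(B_{4R})$ equal to $1$ on $B_{3R}$. Differentiating $\la u(s),\chi w(s)\ra$ gives
$$\la u(t),\Phi_\xi\ra=\la u(t-r),\chi w(t-r)\ra+\int_{t-r}^t\la u,\mathcal L_s(\chi w)-\chi\mathcal L_sw\ra\,ds+\int_{t-r}^t\la f,\chi w\ra\,ds .$$
Malliavin integration by parts and the Cauchy--Schwarz inequality give, for all $\alpha$ and $k$,
$$|\partial_x^\alpha w(s,x)|\le C|\xi|^{-k}(t-s)^{-N}\,\PP(\bar X_{s,t}(x)\in B_{2R})^{1/2},$$
with $C,N$ depending on $\alpha,k$. For $x\notin B_{3R}$ the probability is $O((t-s)^\infty)$. Hence the first two terms are $O(|\xi|^{-k})$. So is the third, by integration by parts in $x$ under the expectation, since the inverse Jacobian of the flow and its derivatives have bounded moments. Thus $\Phi u(t)$ is smooth. \halmos

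\subsection{Necessity of the condition}\label{nec}

We start with an expansion which is also used in the Appendix. Consider a global equation and remove its drift by setting
$$\Psi_{a,s}=\phi_{s,t}\circ X_{a,s}\circ\phi_{t,a}.$$
The time derivative $\partial_s\phi_{s,t}=-(\partial\phi_{s,t})\tilde b$ is admissible, so It\^o's formula applies. It shows that $\Psi$ is the flow of the equation with diffusion fields $V_{(s,j)}$ and It\^o drift $\frac12\sum_j(\partial V_{(s,j)})V_{(s,j)}$. Consequently, for a function $f$ and a field $Z$ which do not depend on time,
\begin{equation}\label{ito}
\begin{aligned}
d(f\circ\Psi_{a,s})&=\sum_j(V_\tau f)\circ\Psi_{a,s}\,dW_s^j+\tfrac12\sum_j(V_\tau^2f)\circ\Psi_{a,s}\,ds,\\
d(\Psi_{a,s}^*Z)&=\sum_j\Psi_{a,s}^*(\ad V_\tau)Z\,dW^j_s+\tfrac12\sum_j\Psi_{a,s}^*(\ad V_\tau)^2Z\,ds .
\end{aligned}
\end{equation}

Fix an integer $K$, a point $y$, and an interval $I=[a,a']$ of length at most $\ell\le1$. The norm of a polynomial will be the Euclidean norm of its Taylor coefficients at $y$. Let $M$ be the dimension of the space of polynomial fields of degree at most $2K$. Choose orthonormal $e_1,\dots,e_M\in H_I$ whose span contains the Taylor coefficients of $V_\tau$ at $y$ up to order $2K$. For almost every $\tau$, the Taylor polynomial of $V_\tau$ of this order is then $\sum_\alpha e_\alpha(\tau)G_\alpha$, where the $G_\alpha$ are polynomial fields with $|G_\alpha|\le C\ell^{1/2}$. For a word $\gamma=(\gamma_1,\dots,\gamma_k)$ of length $|\gamma|=k$, let $G_\gamma$ be the differential operator $G_{\gamma_1}\cdots G_{\gamma_k}$. By orthonormality,
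\begin{equation}\label{pars}
\int_{I^k}\la\eta,V_{[\tau_1\dots\tau_k]}(y)\ra^2\,d\tau_1\cdots d\tau_k=\sum_{|\gamma|=k}\la\eta,G_{[\gamma]}(y)\ra^2,\qquad 1\le k\le K .
\end{equation}

\begin{prop}\label{taylor}
There are processes $c_\gamma$, with $c_\emptyset=1$ and $\|c_\gamma(s)\|_{L^p}\le C_p$, such that for $s\in I$
$$f(\Psi_{a,s}(y))=\sum_{|\gamma|\le K}c_\gamma(s)\,G_\gamma f(y)+\mathcal R,\qquad
\Psi_{a,s}^*Z=\sum_{|\gamma|\le K}c_\gamma(s)\ad G_{\gamma_1}\cdots\ad G_{\gamma_{|\gamma|}}Z+\mathcal R'.$$
Here $\mathcal R$, and the derivatives of $\mathcal R'$ at $y$ of order at most $K$, have $L^p$ norm at most $C_p\ell^{(K+1)/2}$. The constants are uniform in $I,s,y$, in polynomials $f$ of given degree and norm $1$, and in $Z$ in a bounded subset of $C_b^\infty$.
\end{prop}

\pf{Proof.} Iterate (\ref{ito}), giving weight $1$ to $dW^j$ and weight $2$ to $ds$. An iterated integral of weight $k$ contains $k$ factors $V$. We obtain the integrals of weight at most $K$ with $\Psi$ replaced by $\Psi_{a,a}=\mathrm{id}$, and remainders of weight $K+1$ or $K+2$. The Burkholder inequality bounds the remainders. In the other terms only the Taylor polynomials of the $V_\tau$ matter. Substituting them, we find that $c_\gamma$ is a finite sum of iterated integrals against $\sum_je_\alpha(s,j)\,dW^j_s$ and $\frac12\sum_je_\alpha(s,j)e_{\alpha'}(s,j)\,ds$. These have quadratic variation, respectively total variation, at most $1$. \halmos

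The next statement is algebraic. If all brackets nearly lie in a hyperplane, then some polynomial of low degree is nearly annihilated at $y$ by all the $G_\gamma$.

\begin{prop}\label{alg}
Suppose that $\binom{n+m}{m}>\binom{K+m-1}{m-1}$. There are $C,\theta>0$ such that, for all polynomial fields $G_1,\dots,G_M$ of degree at most $2K$ and norm at most $1$,
\begin{equation}\label{loj}
\min_{\deg f\le n,\ |f|=1}\ \sum_{0\le|\gamma|\le K}(G_\gamma f(y))^2\le C\Big(\min_{|\eta|=1}\sum_{1\le|\gamma|\le K}\la\eta,G_{[\gamma]}(y)\ra^2\Big)^\theta .
\end{equation}
\end{prop}

\pf{Proof.} We may take $y=0$. The two minima are the smallest eigenvalues of symmetric matrices which depend polynomially on $(G_1,\dots,G_M)$. They are therefore continuous semialgebraic functions on a compact semialgebraic set. For two such functions $g,h$ with $\{h=0\}\subset\{g=0\}$, the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR} states that $|g|\le C|h|^\theta$ for some $C,\theta>0$. So it suffices to show that the left side of (\ref{loj}) vanishes when the right side does.

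Let $\mathfrak g_k$ be the span of the $G_{[\gamma]}$ with $|\gamma|\le k$, so that $[\mathfrak g_k,\mathfrak g_l]\subset\mathfrak g_{k+l}$. By assumption the space $\mathfrak g_K(0)$ of values at $0$ has dimension $\nu\le m-1$. Choose $Z_1,\dots,Z_\nu\in\mathfrak g_K$ such that, for each $k\le K$, the values at $0$ of those $Z_i$ which belong to $\mathfrak g_k$ span $\mathfrak g_k(0)$. Let $S$ be the span of the functionals $f\mapsto Z_1^{a_1}\cdots Z_\nu^{a_\nu}f(0)$ with $\sum a_i\le K$. Then $\dim S\le\binom{K+m-1}{m-1}$.

We claim that $f\mapsto Y_1\cdots Y_pf(0)$ belongs to $S$ whenever $Y_i\in\mathfrak g_{k_i}$ and $\sum k_i\le K$. As in the Poincar\'e--Birkhoff--Witt theorem, we use induction on $p$, the case $p=0$ being clear. Exchanging two adjacent factors changes the product by one with $p-1$ factors and the same $\sum k_i$. So the factors commute modulo $S$. Write each $Y_i$ as a combination of the $Z$'s in $\mathfrak g_{k_i}$, plus an element of $\mathfrak g_{k_i}$ which vanishes at $0$. A product containing a field which vanishes at $0$ gives the zero functional once this field is moved to the left. A product of $Z$'s can be put in order. This proves the claim.

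The polynomials of degree at most $n$ form a space of dimension $\binom{n+m}m>\dim S$. Hence a nonzero one is annihilated by $S$. \halmos

\pf{Proof of Theorem \ref{main}, (c)$\Rightarrow$(a).} We may take $N$ in (c) to be an integer. Truncate the coefficients outside a neighborhood of $y_0$ to get a global equation, with solution $\bar X$. Put $K=2n(N+1)$, where $n$ is so large that $\binom{n+m}{m}>\binom{K+m-1}{m-1}$. This is possible because the two sides have degrees $m$ and $m-1$ in $n$. Let $\theta$ be given by Proposition \ref{alg}, and choose $L\ge\max(K,K/\theta)$.

If (IH) fails, there are pairs $(\delta,y)$ arbitrarily close to $(0,y_0)$ with $\cV_K(I_\delta,y)\le\cV_L(I_\delta,y)<\delta^L$. Apply the construction above to $I_\delta$ and $y$. By (\ref{pars}) and (\ref{loj}), there is a polynomial $f$ of degree at most $n$ and norm $1$ with $|G_\gamma f(y)|\le C\delta^{K/2}$ for all $|\gamma|\le K$. Let $x=\phi_{t,t-\delta}(y)$, so that $\bar X_{t-\delta,t}(x)=\Psi_{t-\delta,t}(y)$. Proposition \ref{taylor} gives
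$$\|f(\bar X_{t-\delta,t}(x))\|_{L^2}\le C_1\delta^{K/2},$$
with $C_1$ independent of $(\delta,y)$. Put $A=\{z\in E\cap B_1(y):|f(z)|\le2C_1\delta^{K/2}\}$. By Chebyshev's inequality, $P_{t-\delta,t}(x,A)\ge\frac34-O(\delta^\infty)$.

On the other hand, for a polynomial of degree at most $n$ and norm $1$, the set $\{|f|\le\vep\}\cap B_1(y)$ has measure at most $C(m,n)\vep^{1/n}$, see \cite{CW}. So $A$ has measure at most $C\delta^{N+1}$. For small $\delta$ this contradicts (c). \halmos

\subsection{Optimality of the polynomial rate}

To prove Theorem \ref{rate}(ii) we need an open set in space-time which projects onto the whole space axis and which the Brownian graph is unlikely to meet. We use a parabolic Cantor construction. Sets of this kind are familiar in the potential theory of the heat equation, see \cite{KW}; we give a direct argument because we need explicit bounds.

\pf{Proof of Theorem \ref{rate}(ii).} {\it Step 1.} Fix $n\ge1$, and put $\kappa=4^{-n}$ and $\lambda=\kappa^2$. For binary words $w$ of length at most $n$ we define intervals $T_w$. Let $T_\emptyset=[0,1]$, and let $T_{w0},T_{w1}$ be the initial and the final subinterval of $T_w$ of length $\lambda^2|T_w|$. Let $t_{w0}$ be the right end of $T_{w0}$ and $t_{w1}$ the left end of $T_{w1}$. The gaps $(t_{w0},t_{w1})$ are pairwise disjoint.

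Let $\theta_w$ be independent uniform variables on $\R/\mathbb Z$, and put
$$\vartheta_{wi}(y)=\lambda^{-|w|}y+\theta_w+i/2\in\R/\mathbb Z,\qquad i=0,1 .$$
Let $h:\R/\mathbb Z\to[0,1]$ be smooth, equal to $1$ on $H=[0,\frac12]$ and to $0$ at distance at least $\kappa$ from $H$, with $|h^{(k)}|\le C_k\kappa^{-k}$. Fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$, and let $\chi_w$ be $\chi$ composed with the increasing affine map from $T_w$ onto $[0,1]$. Define
$$g_n(s,y)=\sum_{|w|=n}\chi_w(s)\prod_{v}h(\vartheta_v(y)),$$
where $v$ runs through the nonempty prefixes of $w$. For every $y$ and $w$, one of $\vartheta_{w0}(y),\vartheta_{w1}(y)$ lies in $H$. So for every $y$ one of the products equals $1$. Counting derivatives in both variables, we obtain
\begin{equation}\label{gn}
\int_0^1g_n(s,y)^2\,ds\ge\lambda^{2n}=2^{-8n^2},\qquad \|g_n\|_{C^k}\le C_k2^{8n^2k}.
\end{equation}

{\it Step 2.} Let $B$ be a Brownian motion with any initial law, independent of the $\theta_w$. We claim that
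\begin{equation}\label{hit}
\PP\big(g_n(s,B_s)\ne0\text{ for some }s\big)\le C/n .
\end{equation}
Call a nonempty word $v$ \emph{open} if $\vartheta_v(B_{t_v})\in H$. For the two children of $w$, these values are $\Theta_w$ and $\Theta_w+\frac12+\Delta_w$, where
$$\Theta_w=\vartheta_{w0}(B_{t_{w0}}),\qquad \Delta_w=\lambda^{-|w|}(B_{t_{w1}}-B_{t_{w0}}).$$
The $\Theta_w$ are independent, uniform, and independent of $B$. The $\Delta_w$ are independent centered Gaussian variables of variance $1-2\lambda^2$. Thus the words whose nonempty prefixes are all open form a Galton--Watson tree. Each child is open with probability $\frac12$, and both are open with a probability $c_n\ge c>0$. The probability $u_k$ of reaching generation $k$ satisfies $u_{k+1}=u_k-c_nu_k^2$. Hence $1/u_{k+1}\ge1/u_k+c$, and $u_n\le1/(cn)$.

Suppose that $g_n(s,B_s)\neq0$ with $s\in T_w$, $|w|=n$. Then $\vartheta_v(B_s)$ is within $\kappa$ of $H$ for every nonempty prefix $v$ of $w$. If such a $v$ is not open, then either $\vartheta_v(B)$ oscillates by more than $\kappa$ on $T_v$, or the uniform variable $\vartheta_v(B_{t_v})$ lies outside $H$ but within $2\kappa$ of it. The mean oscillation is $C\lambda$. So the probability that one of these events occurs for some word $v$ is at most $2^{n+1}(C\lambda/\kappa+4\kappa)\le C2^{-n}$. This proves (\ref{hit}).

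{\it Step 3.} Let $\delta_i=2^{-2^i}$ and $a_i=\delta_i^{-1}\omega(2\delta_{i-1})^{1/2}$. Since $\delta_{i-1}=\sqrt{\delta_i}$, we have $a_i=O(\delta_i^\infty)$. Put
$$g(s,y)=\sum_{i\ge i_0}a_i\,g_{i^2}\Big(\frac{s-1+2\delta_i}{\delta_i},\frac y{\sqrt{\delta_i}}\Big),$$
where $i_0$ is so large that $2^{-8i^4}\ge\delta_i$ for $i\ge i_0$. The terms are supported in the disjoint time intervals $[1-2\delta_i,1-\delta_i]$. By (\ref{gn}) the $i$-th term has $C^k$ norm at most $C_ka_i\delta_i^{-2k}$, so $g\in C_b^\infty$. For $2\delta_i\le\delta\le2\delta_{i-1}$ and all $y$,
$$\int_{1-\delta}^1g(s,y)^2\,ds\ge a_i^2\delta_i^2\ge\omega(\delta).$$
Here $\tilde b=0$, so $\cV_1([1-\delta,1],\cdot)\ge\min(\delta,\omega(\delta))=\omega(\delta)$ for small $\delta$.

By (\ref{hit}) and Brownian scaling, $g(s,W^1_s)$ vanishes for all $s$ with probability at least $1-C\sum_{i\ge i_0}i^{-2}$, which exceeds $\frac12$ for large $i_0$. By Fubini's theorem this remains true for some deterministic choice of the phases $\theta_w$. On this event $X_{2,1}=0$ almost surely. \halmos

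\section{Densities for systems with internal variables and random input}\label{internal}

Consider (\ref{iv}) under (H3). Let $J(x)\in\R^{m-1}$ have the components $F(x_1,\dots,x_{m-1})$ and $-a_i(x_1)x_i+b_i(x_1)$, $2\le i\le m-1$. Define the open set
$$\mathcal H=\{x\in E:\ \text{the vectors }\partial_{x_1}^kJ(x),\ k\ge1,\text{ span }\R^{m-1}\}.$$
It contains the set used in \cite{HLT}, where only the first $m-1$ of these vectors are considered.

\begin{theo}\label{ivth}
Conditions (IH) and (IH$^+$) hold at every point of $\mathcal H$, at all times. For all $s<t$ and $x\in E$, the measure $P_{s,t}(x,\cdot)$ has a smooth density on $\mathcal H$, and $p_{s,t}$ is $C^\infty$ on $\mathcal H\times\mathcal H$.
\end{theo}

\pf{Proof.} Take $A_0=(J,0)$ and $A_1=\partial/\partial x_1+\partial/\partial x_m$. The diffusion field is $\sigma A_1$ and $1/\sigma$ is locally admissible, so $A_1\in\mathcal M$. Moreover $\tilde b-A_0=(b_m-\frac12\sigma\partial_{x_m}\sigma)A_1\in\mathcal M$. Since $J$ does not depend on $x_m$, we have $(\ad A_1)^kA_0=(\partial^k_{x_1}J,0)$. Hence $(A_0,A_1)$ satisfies the weak H\"ormander condition on $\mathcal H$. We conclude by Proposition \ref{point}(i) and Theorems \ref{main} and \ref{start}. \halmos

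\section{Application to the Hodgkin--Huxley model}\label{HH}

The stochastic Hodgkin--Huxley system is the five-dimensional case of (\ref{iv}) in which the variables are the potential $v$, the gating variables $\mathsf n,\mathsf m,\mathsf h$, and the input. With the constants used in \cite{HLT},
$$F=-36\,\mathsf n^4(v+12)-120\,\mathsf m^3\mathsf h\,(v-120)-0.3\,(v-10.6).$$
A gating variable $\mathsf g\in\{\mathsf n,\mathsf m,\mathsf h\}$ has drift $\alpha_{\mathsf g}(v)(1-\mathsf g)-\beta_{\mathsf g}(v)\mathsf g$, where
\begin{align*}
\alpha_{\mathsf n}&=\frac{0.1-0.01v}{e^{1-0.1v}-1},&\alpha_{\mathsf m}&=\frac{2.5-0.1v}{e^{2.5-0.1v}-1},&\alpha_{\mathsf h}&=0.07\,e^{-v/20},\\
\beta_{\mathsf n}&=0.125\,e^{-v/80},&\beta_{\mathsf m}&=4\,e^{-v/18},&\beta_{\mathsf h}&=\frac1{e^{3-0.1v}+1}.
\end{align*}
The natural state space is $E_5=\R\times[0,1]^3\times\mathcal U$. In \cite{HLT} the weak H\"ormander condition is obtained almost everywhere on $E_5$. In \cite{HLT2} it is obtained everywhere for Ornstein--Uhlenbeck input with an analytic signal. Both papers use a numerical evaluation of a determinant. The following statement holds for every input satisfying (H3) and needs no computation.

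\begin{cor}
For the Hodgkin--Huxley system, $E_5\subset\mathcal H$. Hence, for all $s<t$, the density $p_{s,t}$ is $C^\infty$ on a neighborhood of $E_5\times E_5$, and $P_{s,t}$ maps bounded Borel functions to functions which are smooth on $E_5$.
\end{cor}

\pf{Proof.} Let $\eta=(\eta_v,\eta_{\mathsf n},\eta_{\mathsf m},\eta_{\mathsf h})$ be orthogonal to all $\partial_v^kJ$, $k\ge1$, at a point of $E_5$. Keep the gating variables fixed. The function
$$v\mapsto\eta_vF+\sum_{\mathsf g}\eta_{\mathsf g}\big((1-\mathsf g)\alpha_{\mathsf g}(v)-\mathsf g\,\beta_{\mathsf g}(v)\big)$$
is meromorphic on $\mathbb C$ and all its derivatives vanish at one point, so it is constant. The functions $\alpha_{\mathsf n}$, $\alpha_{\mathsf m}$, $\beta_{\mathsf h}$ have poles, which lie on the lines $\operatorname{Re}v=10$, $25$, $30$ respectively. The other terms are entire. So the coefficients of these three functions vanish. Since $1$, $v$, $e^{-v/80}$, $e^{-v/18}$, $e^{-v/20}$ are linearly independent, the coefficients of $v$, $\beta_{\mathsf n}$, $\beta_{\mathsf m}$, $\alpha_{\mathsf h}$ vanish too. Thus $\eta_{\mathsf g}(1-\mathsf g)=\eta_{\mathsf g}\mathsf g=0$ for each $\mathsf g$, and $\eta_v\partial_vF=0$. As $\partial_vF\le-0.3$ on $E_5$, we get $\eta=0$. Theorems \ref{ivth} and \ref{start} give the rest. \halmos

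\section{Appendix: Proof of Proposition \ref{key}}

We need two auxiliary statements. The first says that a Wiener functional is rarely much smaller than its Malliavin derivative $D$.

\begin{prop}\label{small}
Let $F\in\mathbb D^{2,2}$ take values in a separable Hilbert space, and let $\vep>0$. Then
$$\PP(\|F\|\le\vep^3,\ \|DF\|\ge\vep)\le3\vep\,\|F\|_{2,2}.$$
\end{prop}

\pf{Proof.} Put $a=\vep^3$ and $\psi(u)=u\,(1+\|u\|^2/a^2)^{-1/2}$. Then $\|\psi\|\le a$. The derivative $\psi'(u)$ is symmetric and bounded below by $(1+\|u\|^2/a^2)^{-3/2}$ times the identity. By the chain rule and duality,
$$2^{-3/2}\,\EE\big[\|DF\|^2;\|F\|\le a\big]\le\EE\la D\psi(F),DF\ra=\EE\la\psi(F),D^*DF\ra\le a\|F\|_{2,2}.$$
In the last step we used $\EE\|D^*DF\|^2=\EE\|DF\|^2+\EE\|D^2F\|^2$. Markov's inequality concludes the proof. \halmos

The second allows us to pass from increasing times to arbitrary times. We write $|\Lambda|$ for the Hilbert--Schmidt norm of a multilinear form.

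\begin{prop}\label{pigeon}
Let $L\ge2$, $M\ge1$ and $n=L^{2LM}$. Let $J$ be the union of $n$ consecutive intervals $J_i$. Let $z_\tau\in\R^M$ satisfy $\int_J|z_\tau|^2d\tau\le1$, and let $0<\vep\le1$. Then there is $i$ such that, for every $k\le L$ and every $k$-linear form $\Lambda$ on $\R^M$,
$$\int_{J_i^k}\Lambda(z_{\tau_1},\dots,z_{\tau_k})^2\le\frac2\vep\int_{J^k\cap\{s_1<\dots<s_k\}}\Lambda(z_{\tau_1},\dots,z_{\tau_k})^2+2^{L+1}\vep|\Lambda|^2 .$$
\end{prop}

\pf{Proof.} For an interval $A\subset J$ put $Q(A)=\vep^2\mathrm{Id}+\int_Az_\tau z_\tau^\top d\tau$. Then $\vep^{2M}\le\det Q(A)\le2^M$. Split $J$ into $L$ consecutive groups containing equally many of the $J_i$, keep the group with the smallest determinant, and repeat. There are $2LM$ steps. At one of them an interval $A$ is split into $A_1<\dots<A_L$ with
$$\det Q(A)\le\theta\det Q(A_l)\quad\text{for all }l,\qquad\theta=(2\vep^{-2})^{1/(2L)}.$$
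The eigenvalues of $Q(A_l)^{-1}Q(A)$ are at least $1$ and their product is at most $\theta$. So $Q(A)\le\theta Q(A_l)$. Taking tensor products,
\begin{align*}
\int_{A^k}\Lambda(z_{\tau_1},\dots,z_{\tau_k})^2&\le\la\Lambda,Q(A)^{\otimes k}\Lambda\ra\le\theta^L\la\Lambda,Q(A_1)\otimes\dots\otimes Q(A_k)\Lambda\ra\\
&\le\theta^L\Big(\int_{A_1\times\dots\times A_k}\Lambda(z_{\tau_1},\dots,z_{\tau_k})^2+2^k\vep^2|\Lambda|^2\Big).
\end{align*}
Since $\theta^L\le2/\vep$, any $J_i\subset A$ has the required property. \halmos

\pf{Proof of Proposition \ref{key}.} We use the flow $\Psi$ of Section \ref{nec}. All estimates below are uniform in $y$ and in the unit vector $\eta$. For an interval $I=[a,a']$ and $\tau=(s,j)$ with $s\in I$, put
$$U_\tau=\Psi_{a,s}^*V_\tau,\qquad \cC_I(y)=\int_IU_\tau(y)U_\tau(y)^\top d\tau .$$
For $I=I_\delta$ we have $\Gamma_\delta(x)=A\,\cC_I(y)A^\top$, where $y=\phi_{a,t}(x)$ and $A=\partial(\phi_{t,a'}\circ\Psi_{a,a'})(y)$. As $A^{-1}$ has bounded moments, it suffices to prove both assertions for $\cC_{I_\delta}(y)$.

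We shall often change the initial time. Let $I'=[c,c']\subset I$, and let $U'$ be the fields attached to $I'$. Then $U_\tau=\Psi_{a,c}^*U'_\tau$ on $I'$. Hence, for times in $I'$,
\begin{equation}\label{transfer}
\la\eta,U_{[\tau_1\dots\tau_k]}(y)\ra=\la\eta',U'_{[\tau_1\dots\tau_k]}(y')\ra,\qquad y'=\Psi_{a,c}(y),\quad\eta'=(\partial\Psi_{a,c}(y)^{-1})^\top\eta .
\end{equation}
The pair $(y',\eta')$ is determined by the past at time $c$, while $U'$ is independent of this past. Moreover $\PP(|\eta'|<\frac12)=O(|I|^\infty)$.

For $Z=U$ or $Z=V$, we denote by $\beta_k(Z,I')$ the $L^2$ norm of $\la\eta,Z_{[\tau_1\dots\tau_k]}(y)\ra$ over $(I')^k$.

\medskip\noindent{\it Step 1: the brackets of $U$ are not all small.} Suppose that $|I|\le\ell\le1$ and $\cV_L(I,y)\ge\ell^L/2$. We show that
\begin{equation}\label{step1}
\PP\Big(\sum_{k\le L}\beta_k(U,I)<\ell^L\Big)=O(\ell^\infty).
\end{equation}
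Proposition \ref{taylor}, with $K=L$ and $Z=V_\tau$, gives for almost every $\tau$
$$U_\tau=\sum_\alpha e_\alpha(\tau)\Big(G_\alpha+\sum_{1\le|\gamma|\le L}c_\gamma(s)\,G_{[\gamma\alpha]}\Big)+\mathcal R_\tau .$$
The derivatives of $\mathcal R_\tau$ at $y$ of order at most $L$ are $O(\ell^{(L+1)/2})$ in every $L^p$. Insert this in the $k$ entries of $\la\eta,U_{[\tau_1\dots\tau_k]}(y)\ra$. The leading terms add up to $\la\eta,V_{[\tau_1\dots\tau_k]}(y)\ra$.

Any other term without a remainder is a product of $k$ functions $e_\alpha c_\gamma$, one in each variable, and of a number $\la\eta,B(y)\ra$. Here $B$ is an iterated bracket of $k'>k$ fields $G_\alpha$. The norms of the $e_\alpha c_\gamma$ in $H_I$ have bounded moments, by Minkowski's inequality. If $k'\le L$, then $|\la\eta,B(y)\ra|\le C\beta_{k'}(V,I)$ by the Jacobi identity and (\ref{pars}). If $k'>L$, then $|B(y)|\le C\ell^{(L+1)/2}$. So there is a random variable $\Theta\ge0$, with all moments bounded, such that
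$$\beta_k(V,I)\le\beta_k(U,I)+\Theta\Big(\sum_{k<k'\le L}\beta_{k'}(V,I)+\ell^{(L+1)/2}\Big),\qquad k\le L .$$
Downward induction on $k$ gives
$$2^{-1/2}\ell^{L/2}\le\sum_{k\le L}\beta_k(V,I)\le(1+\Theta)^L\Big(\sum_{k\le L}\beta_k(U,I)+\ell^{(L+1)/2}\Big).$$
Outside an event of probability $O(\ell^\infty)$ we have $(1+\Theta)^L\le\ell^{-1/4}$, and (\ref{step1}) follows.

\medskip\noindent{\it Step 2: a small ball estimate with a fixed exponent.} Let $n$ be given by Proposition \ref{pigeon}, with $M$ the dimension of the space of polynomial fields of degree at most $L$. A \emph{chain} is a sequence of small good numbers $\delta_0,\dots,\delta_n$ with $\delta_{i+1}\le\delta_i^{L+1}$. It defines $n$ adjacent intervals $J_i=\overline{I_{\delta_i}\setminus I_{\delta_{i+1}}}$, whose union we call $J$. With $\mu=2\cdot3^{L-1}$, we claim that
\begin{equation}\label{step2}
\PP\big(\la\cC_J(y)\eta,\eta\ra\le\vep^\mu\big)\le C\vep+O(\delta_0^\infty)\qquad\text{for }0<\vep\le\delta_n^{3L}.
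\end{equation}
Let $U$ be attached to $J$. The integrands in (\ref{gram}) are bounded, so $\cV_L(J_i,\cdot)\ge\delta_i^L-C\delta_{i+1}\ge\delta_i^L/2$ on all of $\R^m$. By (\ref{transfer}) and (\ref{step1}), outside an event of probability $O(\delta_0^\infty)$,
\begin{equation}\label{lower}
\sum_{k\le L}\beta_k(U,J_i)\ge\delta_n^L/2\qquad\text{for all }i .
\end{equation}
Outside another such event, the Taylor polynomials $z_\tau$ of order $L$ of $U_\tau$ at $y$ satisfy $\int_J|z_\tau|^2d\tau\le1$.

Consider the $H_J$-valued functional $F(\tau)=\la\eta,U_\tau(y)\ra$. Its Malliavin--Sobolev norms are bounded, and $\|F\|^2=\la\cC_J(y)\eta,\eta\ra$. Let $a$ be the left end of $J$. For $s_1<s$ we have the usual formula $D_{\tau_1}\Psi_{a,s}=(\partial\Psi_{a,s})U_{\tau_1}$. Differentiating $(\partial\Psi_{a,s})^{-1}V_\tau\circ\Psi_{a,s}$ then gives $D_{\tau_1}U_\tau=[U_{\tau_1},U_\tau]$. Both $D_{\tau_1}$ and $\ad U_{\tau_1}$ are derivations of the bracket, so by induction
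\begin{equation}\label{deriv}
D_{\tau_1}\cdots D_{\tau_{k-1}}F(\tau_k)=\la\eta,U_{[\tau_1\dots\tau_k]}(y)\ra\qquad\text{for }s_1<\dots<s_k .
\end{equation}
Apply Proposition \ref{small} to $F,DF,\dots,D^{L-2}F$. Outside an event of probability $C\vep$, the inequality $\|F\|^2\le\vep^\mu$ forces $\|D^{k-1}F\|\le\vep^{3^{L-k}}\le\vep$ for all $k\le L$. The right side of (\ref{deriv}) is a $k$-linear form in $z_{\tau_1},\dots,z_{\tau_k}$ of bounded norm, and the integral of its square over $\{s_1<\dots<s_k\}$ is then at most $\vep^2$. Proposition \ref{pigeon}, applied for each sample path, gives $i$ with $\beta_k(U,J_i)^2\le C\vep\le C\delta_n^{3L}$ for all $k\le L$. For small $\delta_0$ this contradicts (\ref{lower}). This proves (\ref{step2}).

\medskip\noindent{\it Step 3: proof of (i).} Let $\kappa=(L+1)^n$ and fix an integer $p$. Consider the $p$ chains with $\delta_{i+1}=\delta_i^{L+1}$ which start at $\delta,\delta^\kappa,\dots,\delta^{\kappa^{p-1}}$. Their intervals $J$ lie in $I_\delta$ and do not overlap. Put $\nu=3L\kappa^p$ and $\vep=\delta^\nu$. For each of these chains the right side of (\ref{step2}) is at most $C_p\vep$. Using (\ref{transfer}) and conditioning successively at the left ends of the $p$ intervals, we obtain
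$$\PP\big(\la\cC_{I_\delta}(y)\eta,\eta\ra\le\vep^\mu/4\big)\le C_p\vep^p .$$
The matrix $\cC_{I_\delta}(y)$ has norm at most $1$ outside an event of probability $O(\delta^\infty)$. The unit sphere has a net of mesh $\vep^\mu/12$ with at most $C\vep^{-m\mu}$ points. As in \cite[Lemma 2.3.1]{Nu}, a union bound gives
\begin{equation}\label{net}
\PP\big(\lambda_{\min}(\cC_{I_\delta}(y))\le\vep^\mu/12\big)\le C_p\vep^{p-m\mu},\qquad\vep=\delta^\nu .
\end{equation}
Now let $0<\vep\le\delta^\nu$ be arbitrary, and put $\delta'=\vep^{1/\nu}\le\delta$. By (\ref{transfer}) with $I'=I_{\delta'}$,
$$\lambda_{\min}(\cC_{I_\delta}(y))\ge|\partial\Psi_{a,c}(y)|^{-2}\,\lambda_{\min}(\cC_{I_{\delta'}}(y')).$$
We apply (\ref{net}) to $\delta'$, and Markov's inequality to $|\partial\Psi_{a,c}(y)|$. This gives
$$\PP\big(\lambda_{\min}(\cC_{I_\delta}(y))\le\vep^{\mu+1}/12\big)\le C_p\vep^{p-m\mu}\qquad\text{for all }0<\vep\le\delta^\nu .$$
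Choose $p>m\mu+(\mu+1)q$. Integrating this tail bound gives (i) with $N_q=(\mu+1)\nu q$.

\medskip\noindent{\it Step 4: proof of (ii).} Letting $\vep\to0$ in (\ref{step2}) gives $\PP(\cC_J(y)\eta=0)\le C\delta_0$ for every chain. Let $I_\delta=[a,a']$ and let $\delta'\le\delta$ be small. Choose $m$ chains whose intervals are disjoint and lie in $I_{\delta'}$. The kernel of $\cC_{[a,s]}(y)$ decreases as $s$ increases. At the left end of each of the $m$ intervals, if this kernel is not trivial, choose a unit vector in it measurably. By (\ref{transfer}), this vector has left the kernel at the right end of the interval with conditional probability at least $1-C\delta'$. Hence $\PP(\det\cC_{I_\delta}(y)=0)\le Cm\delta'$, and we let $\delta'\to0$. \halmos

\end{document}
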